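# A short proof of the Lee–Huang–Yang lower bound for the free energy of a dilute Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the second-order lower bound on the low-temperature free energy of a dilute Bose gas, hard spheres included. The bound is due to Fournais, Junge, Girardot, Morin, Olivieri and Triay. By completing squares, we bound the Hamiltonian from below by a contact interaction among a few low modes, which is then compared with independent oscillators. We use no a priori condensation estimate, and the potential need not be monotone.

## 1. Introduction

Let $V:\mathbb R^3\to[0,\infty]$ be measurable, radial and compactly supported. Its scattering length $a$ is defined by

$$4\pi a=\inf_{\omega\in\dot H^1(\mathbb R^3)}\int\Big(|\nabla\omega|^2+\tfrac12V|1-\omega|^2\Big).\tag{1}$$

Define $H_{n,L}=\sum_i-\Delta_i+\sum_{i<j}V(x_i-x_j)$ by its quadratic form on the symmetric functions in $H^1([0,L]^{3n})$ with finite potential energy. The free energy density is the standard thermodynamic limit [16]

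$$f(\rho,T)=\lim_{L\to\infty,\ n/L^3\to\rho}-\frac{T}{L^3}\log\operatorname{Tr}e^{-H_{n,L}/T},$$

and $f(\rho,0)$ is the ground state energy density. Put $Y=\rho a^3$. The prediction of Lee, Huang and Yang [12] is

$$f_{\rm LHY}(\rho,T)=4\pi a\rho^2\Big(1+\frac{128}{15\sqrt\pi}\sqrt Y\Big)+\frac{T^{5/2}}{(2\pi)^3}\int_{\mathbb R^3}\log\Big(1-e^{-\sqrt{p^4+16\pi\rho a\,p^2/T}}\Big)dp .$$

**Theorem 1.** *For every $C_0\ge1$ there is $C>0$ such that the following holds. Let $V$ be as above, with $V(x)=0$ for $|x|>C_0a$. If $0<Y\le C^{-1}$ and $0\le T\le\rho a\,Y^{-1/600}$, then*

$$f(\rho,T)\ge f_{\rm LHY}(\rho,T)-C(\rho a)^{5/2}\,Y^{1/1078}\Big(|\log Y|+\frac{T^2}{(\rho a)^2}\Big).\tag{2}$$

Since $\frac1{1078}-\frac2{3000}>\frac1{4000}$, it follows that

$$f(\rho,T)\ge f_{\rm LHY}(\rho,T)-C(\rho a)^{5/2}Y^{\eta/4}$$

whenever $0<\eta\le10^{-3}$, $0<\nu<\eta/3$ and $0\le T\le\rho aY^{-\nu}$. This is the main theorem of [7] (Theorem 1.1 there), without its assumption that $V$ is non-increasing. Our exponents are not optimized.

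### Previous results

At $T=0$, the leading term is due to Dyson [6] and to Lieb and Yngvason [15]. Fournais and Solovej proved the second-order lower bound for integrable potentials [8] and then for hard cores [9]; see [17] for a survey. The matching upper bound is due to Yau and Yin [19], and was recently extended to hard spheres and general potentials [1, 2].

For $T$ of order $\rho a$, Haberberger, Hainzl, Nam, Seiringer and Triay [10] proved the lower bound for integrable potentials; see [11] for an upper bound. Fournais, Junge, Girardot, Morin, Olivieri and Triay [7] simplified that proof and included hard cores. To my knowledge, theirs is the simplest proof previously available.

### What is new

The main contribution is a simpler proof. The following steps of [7] are no longer needed:

- the construction of an integrable replacement for $V$ with controlled norms;
- the a priori condensation estimate, and the leading-order energy bounds on which it rests;
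- the symmetrization of the interaction;
- the $c$-number substitution;
- the extraction of the soft-pair contribution from the cubic term.

The key step is to compare the pair amplitude of a state $\Psi$ with the scattering solution times the low-momentum pair amplitude of a second vector $\Phi$. This vector is $\Psi$ with its part of large kinetic energy removed. The cutoff acts only on the comparison vector, so it never has to be commuted with $V$. The crude kinetic energy bound on $\Phi$ then takes the place of condensation. One IMS localization remains, and it is applied to an explicit bounded operator.

Several ingredients are borrowed:

- Neumann boxes are used as in [15, 10].
- Completing a square in the potential comes from [4, 8].
- Completing a square in the kinetic energy, which leaves a low-momentum interaction and a three-body remainder, comes from Brooks [5] and from Brennecke, Brooks, Caraci and Oldenburg [3]. They treat integrable potentials on the torus.
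- The low modes are handled as in mean-field theory [18, 13]; see also [3].

The proof itself quotes only textbook facts.

## 2. The unit box

In Sections 2–5 we work in $\Lambda=[0,1]^3$. We assume that $V$ is bounded and supported in $|x|\le R=C_0a$, and that $a=\kappa^{-270}$ for a large parameter $\kappa$. In the application, $\kappa=\rho a$.

Constants $C$ depend only on $C_0$. The symbol $o(1)$ denotes positive numbers that depend only on $\kappa$ and $C_0$ and tend to $0$ as $\kappa\to\infty$. In particular, nothing depends on any norm of $V$. Put

$$g=4\pi a,\qquad K=\kappa^9,\qquad m=K^{23},\qquad N=4\kappa/a,\qquad E=4gN^2 .$$

Then

$$a=K^{-30},\qquad K^2m\ll N\ll E,\qquad gN\le C\kappa,\qquad gE\le C\kappa^2 .$$

For $\lambda\ge0$ let $\varepsilon(r)=\sqrt{r^4+4\lambda r^2}$ and

$$\mathcal B(\lambda)=\frac{16}{15\pi^2}\lambda^{5/2}+\frac T{2\pi^2}\int_0^\infty\log\big(1-e^{-\varepsilon(r)/T}\big)\,r^2dr .$$

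With this notation, $f_{\rm LHY}(\rho,T)=g\rho^2+\mathcal B(g\rho)$.

**Proposition 2.** *For $0\le n\le N$ and $0<T\le\kappa^2$,*

$$F_n:=-T\log\operatorname{Tr}e^{-H_{n,1}/T}\ \ge\ gn^2+\mathcal B(gn)-C(\kappa^2\log\kappa+T^2).$$

Fix $n\le N$, and write $H=H_{n,1}$, $\lambda=gn\le C\kappa$ and $\langle X\rangle_\Psi=\langle\Psi,X\Psi\rangle$.

### Modes

Let $u_p$, $p\in\pi\mathbb N_0^3$, be the orthonormal cosine basis of the Neumann Laplacian. Thus $u_0=1$ and $|u_p|\le\sqrt8$. Let $b_p$ be the corresponding annihilation operators. Define

$$\mathcal L=\{0<|p|\le K\},\qquad\mathcal H=\{|p|>K\},$$

$$\xi_y=\sum_{p\in\mathcal L}u_p(y)b_p,\qquad\phi_y=b_0+\xi_y,\qquad\psi_y=\sum_{p\in\mathcal H}u_p(y)b_p .$$

The full field is $b(y)=\phi_y+\psi_y$; it acts by $b(y)\Psi=\sqrt n\,\Psi(y,\cdot)$. Let $n_+=\sum_{p\ne0}b_p^*b_p$ and $n_H=\sum_{\mathcal H}b_p^*b_p$. Since $|\mathcal L|\le CK^3$,

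$$\xi_y^*\xi_y\le CK^3n_+,\qquad[\phi_y,\phi_y^*]=1+\sum_{\mathcal L}u_p(y)^2\le CK^3.\tag{3}$$

The part of the kinetic energy that we keep is

$$\mathcal T=\mathcal T_L+\mathcal T_H,\qquad\mathcal T_L=\sum_{\mathcal L}p^2b_p^*b_p,\qquad\mathcal T_H=\sum_{\mathcal H}t_p\,b_p^*b_p,\qquad t_p=\sqrt{K|p|}.$$

On $\mathcal H$ we have $K\le t_p\le|p|$, so $n_H\le\mathcal T_H/K$. Also $\sum_{\mathcal H}t_p|p|^{-4}\le C$. Errors will be measured by

$$\mathcal E=n_++\mathcal T_H+\mathcal T\,\mathbf 1_{\{\mathcal T>2m\}}\ \le\ 3\mathcal T .$$

For forms on the $n$-particle space, we write

$$X\succeq X'\quad\text{if}\quad X\ge X'-o(1)\,\mathcal E-C\kappa^2\log\kappa .$$

### Scattering

We use the standard properties of the minimizer $\omega$ of (1), see [14, Appendix C]. It is radial, $0\le\omega\le1$, and

$$\sigma:=\tfrac12V(1-\omega)\ge0,\qquad\omega=\sigma*\frac1{4\pi|x|},\qquad\int\sigma=g .$$

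Hence $\hat\sigma(p)=\int\sigma(x)e^{-ip\cdot x}dx$ is real, $|\hat\sigma|\le g$, and $|g-\hat\sigma(p)|\le gR^2p^2/2$.

Let $d(y)=\operatorname{dist}(y,\partial\Lambda)$ and $\Lambda'=\{y\in\Lambda:d(y)>2R\}$. Then $|\Lambda\setminus\Lambda'|\le Ca$. Since $u_p$ is a combination of plane waves with wave number $|p|$,

$$\int_\Lambda\sigma(x-y)u_p(x)\,dx=\hat\sigma(p)u_p(y)\qquad(y\in\Lambda').\tag{4}$$

### Two elementary estimates

The first lemma says that quartic terms of second order in $g$ may be evaluated on the pure condensate.

**Lemma 3.** *If $G\in L^1(\Lambda)$ is real and $\|G\|_1\le Cg^2K$, then on the $n$-particle space*

$$\pm\int G(y)\big(\phi_y^{*2}\phi_y^2-n^2\big)dy\le C\kappa^2+o(1)\,n_+ .$$

*Proof.* Write $\phi_y^2=b_0^2+X$ with $X=(2b_0+\xi_y)\xi_y$. By (3), $X^*X\le CK^6Nn_+$. Also $0\le n^2-b_0^{*2}b_0^2\le N+2Nn_+$. Cauchy–Schwarz with weight $K$ gives

$$\pm(\phi_y^{*2}\phi_y^2-n^2)\le C(K^{-1}N^2+K^7Nn_+).$$

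Now use $g^2N^2\le C\kappa^2$ and $g^2K^8N=o(1)$. ∎

The second lemma is of Sobolev type. Put

$$\Gamma(y,z)=\sum_{\mathcal L}\frac{u_p(y)u_p(z)}{p^2},\qquad S=\int_\Lambda\Gamma(y,y)\,dy=\sum_{\mathcal L}\frac1{p^2}.$$

Uniformly in $y$,

$$\|\Gamma(y,\cdot)\|_\infty\le CK,\qquad\|\Gamma(y,\cdot)\|_2\le C,\qquad\|\Gamma(y,\cdot)\|_3^3\le C\log^2K.\tag{5}$$

The last bound is the Hausdorff–Young inequality $\|\sum c_pu_p\|_3\le C\|c\|_{\ell^{3/2}}$.

**Lemma 4.** *Let $\Phi$ have at most $N$ particles and lie in the spectral subspace $\{\mathcal T\le2E\}$. Then, for every $0\le w\in L^2(\Lambda)$,*

$$\int w(y)\|\phi_y^2\Phi\|^2dy\le CKE^2\|w\|_2\|\Phi\|^2.\tag{6}$$

*Moreover,*

$$\sum_{k=1}^3N^{3-k}\int\|\xi_y^k\Phi\|^2dy\le CE^2\log^2K\,\langle\mathcal E\rangle_\Phi.\tag{7}$$

*Proof.* Consider the map $J:\ell^2(\mathcal L^k)\to L^2(\Lambda)$ given by

$$Jc=\sqrt w\,\sum c_{p_1\dots p_k}\prod_{i=1}^k\frac{u_{p_i}}{|p_i|}.$$

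The kernel of $JJ^*$ is $\sqrt{w(y)}\,\Gamma(y,z)^k\sqrt{w(z)}$, and we bound its norm by the Schur test with test function $\sqrt w$. Apply $J$ to the vector-valued coefficients $c_{p_1\dots p_k}=\big(\prod_i|p_i|b_{p_i}\big)\Phi$. Their squared norms sum to at most $\langle\mathcal T_L^k\rangle_\Phi$. Therefore

$$\int w(y)\|\xi_y^k\Phi\|^2dy\le\Big(\sup_y\int|\Gamma(y,z)|^kw(z)\,dz\Big)\langle\mathcal T_L^k\rangle_\Phi.\tag{8}$$

Expand $\phi_y^2=b_0^2+2b_0\xi_y+\xi_y^2$. By (5) and (8), the left side of (6) is at most $C(N^2+NE+KE^2)\|w\|_2\|\Phi\|^2$. This proves (6).

For (7), use $\int\xi_y^*\xi_y\,dy\le n_+$ when $k=1$, and (8) with $w=1$ when $k=2,3$. The left side is then at most $\langle N^2n_++CE\log^2K\;\mathcal T_L^2\rangle_\Phi$. On $\{\mathcal T\le2m\}$ we have $\mathcal T_L^2\le2mK^2n_+\le En_+$. On $\{2m<\mathcal T\le2E\}$ we have $\mathcal T_L^2\le2E\mathcal T$. In both cases $\mathcal T_L^2\le2E\mathcal E$, and (7) follows. ∎

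## 3. Removing the high momenta

Choose functions $\chi_1,\chi_2,\chi_3:\mathbb R\to[0,1]$ with $\sum_j\chi_j^2=1$ and Lipschitz constants at most $C/m$. We take them supported in $(-\infty,2m]$, $[m,2E]$ and $[E,\infty)$ respectively, and write $\chi_j$ for $\chi_j(\mathcal T)$. The effective interaction is

$$U=g\int_{\Lambda'}\phi_y^{*2}\phi_y^2\,dy .$$

**Proposition 5.** $\quad H\succeq\mathcal T+\chi_1(U+\lambda^2S)\chi_1+\chi_2U\chi_2$.

*Proof.* Let $\Psi$ be a unit vector in the form domain of $H$, and put

$$\Phi=(1-\chi_3)\Psi,\qquad v_y=\mathbf 1_{\Lambda'}(y)\,\phi_y^2\Phi .$$

Then $\Phi$ lies in $\{\mathcal T\le2E\}$, $\|\Phi\|\le1$, and $\langle\mathcal E\rangle_\Phi\le\langle\mathcal E\rangle_\Psi$. Since $t_p\to\infty$, only finitely many modes are occupied in $\Phi$.

**Step 1: completing the squares.** Expand

$$\tfrac12\iint V(x-y)\,\big\|b(x)b(y)\Psi-(1-\omega(x-y))\,v_y\big\|^2dx\,dy\ge0$$

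and use (4). This shows that the potential energy of $\Psi$ is at least

$$2\operatorname{Re}\sum_p\hat\sigma(p)\int u_p(y)\big\langle v_y,b_p(\phi_y+\psi_y)\Psi\big\rangle dy-\Big(g-\int\sigma\omega\Big)\int\|v_y\|^2dy.\tag{9}$$

In the terms with $|p|\le K$, replace $\hat\sigma(p)$ by $g$. There are at most $CK^3$ such terms. In each of them $|g-\hat\sigma(p)|\le Ca^3K^2$, $\|v_y\|\le CK^3N$ and $\int\|b_pb(y)\Psi\|dy\le N$. The total error is thus at most $Ca^3K^8N^2=o(1)$.

After this replacement, the first term of (9) equals

$$2\operatorname{Re}\langle\Phi,U\Psi\rangle+2\operatorname{Re}\sum_{\mathcal H}\big\langle\hat\sigma(p)A_p+(g+\hat\sigma(p))B_p,\ b_p\Psi\big\rangle,$$

where

$$A_p=\int u_p(y)\,\psi_y^*v_y\,dy,\qquad B_p=\int u_p(y)\,\phi_y^*v_y\,dy .$$

For $p\in\mathcal H$, split the kinetic energy $p^2\|b_p\Psi\|^2$ according to $p^2=(p^2-2t_p)+t_p+t_p$. Use the first part to complete the square with $A_p$ and the second to complete the square with $B_p$. Keep the third. With $\gamma_p=\hat\sigma(p)^2/(p^2-2t_p)$, we obtain

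$$\begin{aligned}\langle H\rangle_\Psi\ge{}&\langle\mathcal T\rangle_\Psi+2\operatorname{Re}\langle\Phi,U\Psi\rangle-\langle U\rangle_\Phi+\Big(\int\sigma\omega\Big)\int\|v_y\|^2dy\\&-\sum_{\mathcal H}\gamma_p\|A_p\|^2-\frac{4g^2}K\sum_{\mathcal H}\|B_p\|^2-o(1).\end{aligned}\tag{10}$$

**Step 2: the terms $B_p$.** For $p\in\mathcal H$ we have $\int u_p(y)\phi_y^*\,dy=0$. So in $B_p$ we may replace $v_y$ by $v_y-b_0^2\Phi$. This vector equals $(2b_0\xi_y+\xi_y^2)\Phi$ on $\Lambda'$, and $-b_0^2\Phi$ on $\Lambda\setminus\Lambda'$. By (3), $\phi_y\phi_y^*\le3N+2\xi_y^*\xi_y$. Bessel's inequality therefore gives

$$\sum_{\mathcal H}\|B_p\|^2\le\int\|\phi_y^*(v_y-b_0^2\Phi)\|^2dy\le CaN^3+C\sum_{k=1}^3N^{3-k}\int\|\xi_y^k\Phi\|^2dy .$$

By (7),

$$\frac{4g^2}K\sum_{\mathcal H}\|B_p\|^2\le\frac{C\kappa^3}K+\frac{C\kappa^4\log^2K}K\langle\mathcal E\rangle_\Psi\le o(1)\langle1+\mathcal E\rangle_\Psi.\tag{11}$$

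**Step 3: the terms $A_p$.** By the commutation relations,

$$\|A_p\|^2=\sum_{q\in\mathcal H}\Big\|\int u_q(y)u_p(y)v_y\,dy\Big\|^2+\iint u_p(y)u_p(z)\langle\psi_zv_y,\psi_yv_z\rangle\,dy\,dz .$$

Let $W(y,z)=\sum_{\mathcal H}\gamma_pu_p(y)u_p(z)$. The series converges absolutely because $\sigma\in L^2$. Multiply the identity by $\gamma_p$ and sum over $p$. Bessel's inequality in the first term and Cauchy–Schwarz in the second give

$$\sum_{\mathcal H}\gamma_p\|A_p\|^2\le\int W(y,y)\|v_y\|^2dy+\iint|W(y,z)|\,\|\phi_y^2\psi_z\Phi\|^2dy\,dz.\tag{12}$$

Since $\gamma_p\le2g^2/p^2$, we have $\|W(\cdot,z)\|_2\le Cg^2K^{-1/2}$. For each $z$, apply (6) to $\psi_z\Phi$, which also lies in $\{\mathcal T\le2E\}$. The double integral in (12) is then at most

$$CK^{1/2}g^2E^2\langle n_H\rangle_\Phi\le C\kappa^4K^{-1/2}\langle\mathcal T_H\rangle_\Phi\le o(1)\langle\mathcal E\rangle_\Psi.\tag{13}$$

**Step 4: the diagonal of $W$.** We have

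$$\gamma_p\le\frac{\hat\sigma(p)^2}{p^2+1}+\frac{Cg^2t_p}{|p|^4}\quad(p\in\mathcal H),\qquad\frac{g^2}{p^2}\le\frac{\hat\sigma(p)^2}{p^2+1}+g^2\big(R^2+|p|^{-4}\big)\quad(p\in\mathcal L).$$

The remainders sum to at most $Cg^2$. So for $y\in\Lambda'$, (4) gives

$$W(y,y)+g^2\Gamma(y,y)\le\big\langle\sigma(\cdot-y),(1-\Delta)^{-1}\sigma(\cdot-y)\big\rangle+Cg^2,$$

where $\Delta$ is the Neumann Laplacian on $\Lambda$. By the method of images,

$$(1-\Delta)^{-1}(x,x')=\sum_{x^*}\frac{e^{-|x-x^*|}}{4\pi|x-x^*|},$$

where $x^*$ runs over the mirror images of $x'$, one in each unit lattice cube. The term $x^*=x'$ contributes at most $\int\sigma\omega$. All other images lie outside $\Lambda$, so $|x-x^*|\ge d(y)/2$ when $|x-y|\le R$. Together they contribute at most $Cg^2/d(y)$. Hence

$$\int\sigma\omega-W(y,y)\ge G(y):=g^2\Gamma(y,y)-\frac{Cg^2}{d(y)}\qquad(y\in\Lambda').$$

Set $G=0$ outside $\Lambda'$. Since $\int_{\Lambda'}d(y)^{-1}dy\le C\log\kappa$, (5) gives $\|G\|_1\le Cg^2K$ and $\int G\ge g^2(S-C\log\kappa)$. Lemma 3 and the bound $\|\Phi\|\ge\|\chi_1\Psi\|$ now yield

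$$\int\Big(\int\sigma\omega-W(y,y)\Big)\|v_y\|^2dy\ge\lambda^2S\|\chi_1\Psi\|^2-o(1)\langle\mathcal E\rangle_\Psi-C\kappa^2\log\kappa.\tag{14}$$

**Step 5: the cutoff.** Since $\Psi-\Phi=\chi_3\Psi$,

$$2\operatorname{Re}\langle\Phi,U\Psi\rangle-\langle U\rangle_\Phi=\langle U-\chi_3U\chi_3\rangle_\Psi .$$

Thus (10)–(14) give

$$H\succeq\mathcal T+U-\chi_3U\chi_3+\lambda^2S\chi_1^2.\tag{15}$$

The operator $U$ is a sum of at most $CK^{12}$ monomials $X$ in the low modes, each of norm at most $CgN^2$. Each monomial shifts $\mathcal T$ by a fixed number $\delta$ with $|\delta|\le2K^2$. Therefore

$$X-\sum_j\chi_jX\chi_j=\tfrac12X\sum_j\big(\chi_j(\mathcal T+\delta)-\chi_j(\mathcal T)\big)^2 .$$

Summing over the monomials gives

$$\Big\|U-\sum_j\chi_jU\chi_j\Big\|\le CgN^2K^{16}m^{-2}\le C\kappa^2 .$$

Together with (15), this proves the proposition. ∎

## 4. The low momenta

Define the self-adjoint density modes $D_p=\int_\Lambda u_p(y)\,\phi_y^*\phi_y\,dy$.

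**Lemma 6.** $\quad U\succeq gn^2+\sum_{\mathcal L}(gD_p^2-\lambda)$.

*Proof.* Lemma 3 with $G=g\mathbf 1_{\Lambda\setminus\Lambda'}$ gives

$$U\succeq g\int_\Lambda\phi_y^{*2}\phi_y^2\,dy=g\int_\Lambda(\phi_y^*\phi_y)^2dy-g\int_\Lambda[\phi_y,\phi_y^*]\,\phi_y^*\phi_y\,dy .$$

By Bessel's inequality, the first term on the right is at least $gD_0^2+g\sum_{\mathcal L}D_p^2$. Here

$$gD_0^2=g(n-n_H)^2\ge gn^2-C\kappa K^{-1}\mathcal T_H .$$

For the second term, (3) gives $\int[\phi_y,\phi_y^*]dy=1+|\mathcal L|$ and, by Cauchy–Schwarz, $\phi_y^*\phi_y\le(1+K^{-3})n+CK^6n_+$. So the subtracted term is at most $\lambda|\mathcal L|+C\kappa+o(1)n_+$. ∎

Let $\mathcal F_+$ be the Fock space of the modes $p\ne0$. By forgetting the occupation number of $u_0$, we identify the $n$-particle space with the subspace $\{n_+\le n\}$ of $\mathcal F_+$. For $p\in\mathcal L$ we then have

$$D_p=\sqrt{n-n_+}\;b_p+b_p^*\sqrt{n-n_+}+\int u_p(y)\,\xi_y^*\xi_y\,dy .$$

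The last term commutes with $n_+$ and lies between $-\sqrt8\,n_+$ and $\sqrt8\,n_+$. Also $0\le\sqrt n-\sqrt{n-n_+}\le\sqrt{n_+}$. Hence every $n$-particle vector $\Theta$ satisfies

$$\big\|D_p\Theta-\sqrt n\,(b_p+b_p^*)\Theta\big\|\le C\|(n_++1)\Theta\| .$$

If $\Theta$ lies in the range of $\chi_1$, then $n_+\le2m$ on $\Theta$. Using $\|(b_p+b_p^*)\Theta\|\le2\|(n_++1)^{1/2}\Theta\|$, we get

$$g\sum_{\mathcal L}\|D_p\Theta\|^2\ge\lambda\sum_{\mathcal L}\|(b_p+b_p^*)\Theta\|^2-CgK^3\sqrt{Nm}\,\langle n_++1\rangle_\Theta.\tag{16}$$

The coefficient of the error is small: $gK^3\sqrt{Nm}\le C\sqrt{\kappa/K}=o(1)$.

Put $r_p=\sqrt{p^2-1}$, and define on $\mathcal F_+$

$$h_1=\sum_{\mathcal L}\Big(r_p^2\,b_p^*b_p+\lambda(b_p+b_p^*)^2-\lambda+\frac{\lambda^2}{r_p^2}\Big)+\tfrac12\mathcal T_H,\qquad h_2=h_3=K+\tfrac12\mathcal T .$$

We claim that

$$H\ge gn^2+\sum_{j=1}^3\chi_jh_j\chi_j-C\kappa^2\log\kappa.\tag{17}$$

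To see this, insert Lemma 6 into Proposition 5. Since $\mathcal T$ and $\mathcal E$ commute with the $\chi_j$, we can check the three ranges separately.

- **Range of $\chi_1$.** Here $\mathcal E=n_++\mathcal T_H$, so $\mathcal T-o(1)\mathcal E\ge\sum_{\mathcal L}r_p^2b_p^*b_p+\frac12\mathcal T_H$. Use (16) and $\lambda^2S\ge\sum_{\mathcal L}\lambda^2/r_p^2-C\kappa^2$.
- **Range of $\chi_2$.** Drop the terms $gD_p^2\ge0$. Since $\mathcal T\ge m$ and $\lambda|\mathcal L|\le C\kappa K^3$, we have $\mathcal T-o(1)\mathcal E-\lambda|\mathcal L|\ge K+\frac12\mathcal T$.
- **Range of $\chi_3$.** Here $\mathcal T\ge E\ge4gn^2$, so $\mathcal T-o(1)\mathcal E\ge gn^2+K+\frac12\mathcal T$.

This proves (17).

## 5. Proof of Proposition 2

The map $\Psi\mapsto(\chi_1\Psi,\chi_2\Psi,\chi_3\Psi)$ is an isometry into $\mathcal F_+\oplus\mathcal F_+\oplus\mathcal F_+$. Write $F(h)=-T\log\operatorname{Tr}_{\mathcal F_+}e^{-h/T}$. By (17) and the min–max principle,

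$$F_n\ge gn^2+\min\{F(h_1),F(h_2)\}-T\log3-C\kappa^2\log\kappa.\tag{18}$$

For $x>0$ and every integer $k\ge1$, we have $-\log(1-e^{-x})\le(e^x-1)^{-1}\le k!\,x^{-k}$. Taking $k=8$, the high modes contribute at least $-CT^9K^{-5}\ge-1$ to each $F(h_j)$. Taking $k=2$ for the low modes,

$$F(h_2)\ge K-CT^3-1\ge\mathcal B(\lambda),$$

because $K=\kappa^9$, $T\le\kappa^2$ and $\mathcal B(\lambda)\le C\kappa^{5/2}$.

Each low mode of $h_1$ is a harmonic oscillator with eigenvalues $\zeta(r_p)+j\,\varepsilon(r_p)$, $j\in\mathbb N_0$. Here, with $x=\lambda/r^2$,

$$\zeta(r)=\frac{\varepsilon(r)-r^2-2\lambda}2+\frac{\lambda^2}{r^2}=\frac{\lambda^2}{r^2}\Big(1-\frac2{1+2x+\sqrt{1+4x}}\Big).$$

Put $\theta(r)=-T\log(1-e^{-\varepsilon(r)/T})$. Then

$$F(h_1)\ge\sum_{\mathcal L}\zeta(r_p)-\sum_{\mathcal L}\theta(r_p)-1 .$$

Both $\zeta$ and $\theta$ are non-negative and non-increasing, and $\zeta(r)\le\min(\lambda^2/r^2,\,2\lambda^3/r^4)$.

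For $q$ in the cube $p+[0,\pi)^3$ we have $\max(1,|q|-7)\le r_p\le|q|$. As $p$ runs over $\mathcal L$, these disjoint cubes cover $\{q\in\mathbb R_+^3:6\le|q|\le K\}$. Hence

$$\sum_{\mathcal L}\zeta(r_p)\ge\frac1{2\pi^2}\int_6^K\zeta(r)r^2dr\ge\frac{16}{15\pi^2}\lambda^{5/2}-C\lambda^2-\frac{C\lambda^3}K .$$

The last step uses the substitution $r=\sqrt{2\lambda}\,s$ and the elementary integral

$$\int_0^\infty\Big(s^3\sqrt{s^2+2}-s^4-s^2+\tfrac12\Big)ds=\frac{8\sqrt2}{15}.$$

In the same way,

$$\sum_{\mathcal L}\theta(r_p)\le C\theta(1)+\frac1{2\pi^2}\int_1^\infty\theta(r)(r+7)^2dr\le\frac1{2\pi^2}\int_0^\infty\theta(r)r^2dr+C\int_0^\infty\theta(r)\,r\,dr .$$

The last integral is at most $CT^2$, since $\varepsilon(r)\ge r^2$. Thus $F(h_1)\ge\mathcal B(\lambda)-C(\kappa^2+T^2)$, and (18) proves Proposition 2. ∎

## 6. Proof of Theorem 1

**Bounded potentials.** Suppose first that $V$ is bounded and $0<T\le\rho aY^{-1/539}$. Put $\kappa=Y^{-1/539}$. Inequality (2) is invariant under a change of the unit of length, so we may assume $a=\kappa^{-270}$. Then $\rho a=\kappa$, $N=4\rho$ and $T\le\kappa^2$. In these units, (2) amounts to

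$$f(\rho,T)\ge g\rho^2+\mathcal B(g\rho)-C(\kappa^2\log\kappa+T^2).\tag{19}$$

Let $\mu=2g\rho$ and $z_n=e^{-(F_n-\mu n)/T}$. For integer $L$, divide $[0,L]^3$ into unit Neumann boxes and drop the interactions between different boxes. The min–max principle gives, for any particle number $M$,

$$e^{\mu M/T}\operatorname{Tr}e^{-H_{M,L}/T}\le\sum_{n_1+\dots+n_{L^3}=M}\ \prod_iz_{n_i}\le\Big(\sum_{n\ge0}z_n\Big)^{L^3}.$$

Therefore

$$f(\rho,T)\ge2g\rho^2-T\log\sum_{n\ge0}z_n.\tag{20}$$

Differentiating under the integral shows that $|\mathcal B'(\lambda)|\le C(\lambda^{3/2}+T^{3/2})\le C\kappa^3$ for $\lambda\le gN$. So for $n\le N$,

$$\mathcal B(gn)\ge\mathcal B(g\rho)-\tfrac12g(n-\rho)^2-Cg\kappa^6 .$$

Since $g\kappa^6=o(1)$, Proposition 2 gives

$$F_n-\mu n\ge\tfrac12g(n-\rho)^2-g\rho^2+\mathcal B(g\rho)-C(\kappa^2\log\kappa+T^2)\qquad(n\le N).\tag{21}$$

At $n_*=\lceil3\rho\rceil$, the right side is at least $g\rho^2-C\kappa^5\ge T\log2$, because $g\rho^2=4\pi\kappa^{272}$. Thus $z_{n_*}\le\frac12$.

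We also have $z_{n+n'}\le z_nz_{n'}$. This follows by dropping both the interaction and the symmetry requirement between two groups of particles. Consequently,

$$\sum_{n\ge0}z_n\le2\sum_{n<n_*}z_n\le2n_*\max_{n\le N}z_n .$$

Insert this and (21) into (20). Since $T\log(2n_*)\le C\kappa^2\log\kappa$, we obtain (19). The case $T=0$ follows from $f(\rho,0)\ge f(\rho,T)$ by letting $T\downarrow0$.

**General potentials.** Let $V_k=\min(V,k)$. Its scattering length $a_k$ is non-decreasing in $k$ and at most $a$. The minimizers of (1) for $V_k$ are bounded in $\dot H^1$, so a subsequence converges weakly and almost everywhere. Weak lower semicontinuity and Fatou's lemma give $a\le\lim a_k$. Hence $a_k\to a$.

For large $k$, the potential $V_k$ is supported in $|x|\le2C_0a_k$, and $T\le\rho a_k(\rho a_k^3)^{-1/539}$. So (2) holds for $V_k$, with a constant independent of $k$. By the min–max principle, the free energy for $V$ is at least that for $V_k$. The right side of (2) is continuous in $a$, so letting $k\to\infty$ completes the proof. ∎
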